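\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage[a4paper,margin=3cm]{geometry}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[The time range of the mesoscopic description]{Infinite populations of immigrants: the time range of the mesoscopic description}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An infinite population in $\R^d$ is considered whose members repel newcomers through a potential $\phi$. Kozitsky proved that its rescaled correlation functions converge, on a short time interval, to those of the Poisson state given by a kinetic equation. For initial data that come from states, we prove this convergence on every bounded interval, in the same norms and with the optimal rate $\eps$, where $\eps$ is the scale parameter. For a homogeneous and initially empty habitat we then find how long the approximation lasts. If $\phi$ is positive definite, the relative error of each correlation function is $O(\eps)$ in $L^1_{\rm loc}$, uniformly over all times. Otherwise the approximation holds up to time $\eps^{-1/(2\kappa)+o(1)}$, where $\kappa=-\min\hat\phi/\hat\phi(0)$, and breaks down afterwards. Estimates valid at all times are obtained for inhomogeneous habitats as well.
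\end{abstract}

\maketitle

\section{Introduction}

Kinetic equations are mostly used to predict what a large system does in the long run, whereas their derivations from microscopic models often cover only a short initial period. The question then arises whether this restriction belongs to the method or to the system.

We study this question for the model introduced by Kozitsky \cite{K}. Point entities arrive in $\R^d$ and stay there forever. At the scale $\eps\in(0,1]$, a population $\gamma$ receives a newcomer at $x$ with intensity $\eps^{-1}c_\eps(x,\gamma)$, where
\begin{equation}\label{rate}
c_\eps(x,\gamma)=b(x)\exp\Big(-\eps\sum_{y\in\gamma}\phi(x-y)\Big),\qquad b,\phi\ge0 .
\end{equation}
The value $\eps=1$ gives the microscopic model. The limit $\eps\to0$ leads to the kinetic equation
\begin{equation}\label{kin}
\frac{d}{dt}\varrho_t(x)=b(x)\exp\big(-(\phi*\varrho_t)(x)\big).
\end{equation}
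In \cite[Theorem 2.10]{K} this limit is justified on an interval of length at most $(2e^2\bar b\langle\phi\rangle)^{-1}$, where $\bar b=\sup b$ and $\langle\phi\rangle=\int\phi$. The restriction in time is singled out there as the principal shortcoming of the theorem.

A heuristic computation shows what to expect. Let $b=\langle\phi\rangle=1$ and $\varrho_0=0$, so that $\varrho_t=\log(1+t)$. In the linearized equation, a perturbation with wave vector $k$ is multiplied by $(1+t)^{-\hat\phi(k)}$. Random arrivals create perturbations of size $\sqrt\eps$. If $\min\hat\phi=-\kappa<0$, they reach size one at about $t=\eps^{-1/(2\kappa)}$. This does not yet decide the matter. The density is by then of order $\log(1/\eps)$, so the relative error is still small, and its further growth is a nonlinear effect. If $\hat\phi\ge0$, there is no growing mode, but there is no spectral gap either. Moreover, in infinite volume the fluctuations are always large somewhere.

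Our results are as follows.
\begin{itemize}
\item[(i)] The mesoscopic limit holds on every bounded interval, with the optimal rate, when the initial data are rescaled correlation functions of states (Theorem \ref{T1}). For arbitrary approximating data this is false (Proposition \ref{P}).
\item[(ii)] For any $b$ and any even $\phi$, the arrival rate stays within $O(\sqrt\eps)$ of its kinetic value at all times, on average over space. For positive definite $\phi$, the entropy relative to the Poisson state is at most $\eps\phi(0)/2$ per entity (Theorem \ref{T2}).
\item[(iii)] In the homogeneous case with $\kappa>0$, the error in the density is bounded from both sides, before and after the onset of the instability (Theorem \ref{T3}).
\item[(iv)] In the homogeneous case with $\hat\phi\ge0$, the approximation holds with rate $\eps$ uniformly in time (Theorem \ref{T4}). Together with (iii), this gives the exact exponent of the time horizon (Corollary \ref{Cor}).
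\end{itemize}
Section \ref{S2} contains the setting, the statements, and comments on earlier work. In Section \ref{S3} we construct the states and derive a formula for their correlation functions. Items (i) and (ii) are proved in Section \ref{S4}, and items (iii) and (iv) in Section \ref{S5}. Two computations are left to the Appendix.

\section{The Model and the Results}\label{S2}

\subsection{Preliminaries}
We keep the notation of \cite{K}. Let $\Gamma$ and $\Gamma_0$ be the spaces of locally finite and of finite subsets of $\R^d$. A \emph{state} is a probability measure on $\Gamma$. A function $q$ on $\Gamma_0$ is identified with the sequence of its symmetric restrictions $q^{(n)}$ to $n$-point sets, and the Lebesgue--Poisson measure is defined by $\int q\,d\lambda=\sum_{n\ge0}\frac1{n!}\int q^{(n)}$. A state $\mu$ has correlation function $k_\mu$ if
\[
\int_\Gamma\sum_{\eta\subset\gamma,\ \eta\in\Gamma_0}G(\eta)\,\mu(d\gamma)=\int_{\Gamma_0}Gk_\mu\,d\lambda\qquad\text{for all measurable }G\ge0 .
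\]
For the Poisson state $\pi_\varrho$ it equals $e(\varrho;\eta):=\prod_{x\in\eta}\varrho(x)$. The Banach space $\mathcal K_\vartheta$, $\vartheta\in\R$, has the norm
\[
\|q\|_\vartheta=\esssup_{\eta\in\Gamma_0}e^{-\vartheta|\eta|}|q(\eta)| .
\]
A correlation function lying in one of these spaces determines its state, see \cite[Proposition 2.3]{K}. For a compact $\Lambda\subset\R^d$ we write $N_\Lambda(\gamma)=|\gamma\cap\Lambda|$, and $\mu^\Lambda$ is the law of $\gamma\cap\Lambda$.

\subsection{The model}
\begin{assumption}\label{ass}
Throughout, (a) $b$ and $\phi$ are nonnegative Borel functions bounded by $\bar b$ and $\bar\phi$, and (b) $0<\langle\phi\rangle<\infty$. The next two conditions are imposed only where stated:
\begin{itemize}
\item[(c)] $\phi\ge\phi_*>0$ on some ball $\{|x|\le r_*\}$, $r_*>0$;
\item[(d)] $\phi(0)>0$, and for some $\alpha>0$ one has $|\phi(x+z)-\phi(x)|\le C|z|^\alpha(1+|x|)^{-d-\alpha}$ for all $x$ and all $|z|\le1$.
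\end{itemize}
\end{assumption}
Conditions (a)--(c) are those of \cite{K}, and (d) implies (c). For even $\phi$ we put
\[
\hat\phi(k)=\int e^{-ik\cdot x}\phi(x)\,dx,\qquad \kappa=-\inf_k\hat\phi(k)/\langle\phi\rangle\in[0,1).
\]
If $\kappa=0$, then $\phi$ agrees almost everywhere with a continuous positive definite function. We always choose this version, which does not affect the correlation functions. In particular, (c) then holds.

\subsection{The mesoscopic description}
Set $\phi_\eps=(1-e^{-\eps\phi})/\eps$ and $\phi_0=\phi$. The rescaled hierarchy of \cite[Section 4.2]{K} is
\begin{gather}\label{hier}
\frac{d}{dt}q_{t,\eps}=L^{\eps,\Delta}q_{t,\eps},\\ \nonumber
(L^{\eps,\Delta}q)(\eta)=\sum_{x\in\eta}c_\eps(x,\eta\setminus x)\int_{\Gamma_0}e(-\phi_\eps(x-\cdot);\xi)\,q((\eta\setminus x)\cup\xi)\,\lambda(d\xi).
\end{gather}
A \emph{solution} on $[0,T]$ is a measurable family which is bounded in some $\mathcal K_\vartheta$ and satisfies the integrated form of \eqref{hier}. We have $0\le\phi_\eps\le\phi$, $\phi-\phi_\eps\le\eps\bar\phi\phi/2$ and $|c_\eps(x,\eta)-b(x)|\le\eps\bar b\bar\phi|\eta|$. Hence, as operators from $\mathcal K_\vartheta$ to $\mathcal K_{\vartheta'}$ with $\vartheta'>\vartheta$,
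\begin{equation}\label{ovs}
\|L^{\eps,\Delta}\|\le\frac{\bar b\exp(\langle\phi\rangle e^\vartheta-\vartheta)}{e(\vartheta'-\vartheta)},\qquad
\|L^{\eps,\Delta}-L^{0,\Delta}\|\le C_{\vartheta,\vartheta'}\,\eps .
\end{equation}
Thus a solution is smooth in $t$ in every larger space. It is also unique, for each $\eps\in[0,1]$, as in \cite[Lemma 3.1]{K}. Indeed, $n$ iterations through equally spaced indices in $[\vartheta,\vartheta+1]$ bound a solution with zero initial value by a multiple of $(Cnt)^n/n!$. So it vanishes for $t<1/(eC)$, and the argument can be repeated. In particular, our $q_{t,\eps}$ is that of \cite{K} wherever the latter is defined.

Let $0\le\varrho_0\le e^{\vartheta_0}$. Equation \eqref{kin} has a unique global solution in $L^\infty(\R^d)$ \cite[Theorem 2.9]{K}, and $e(\varrho_t;\cdot)$ solves \eqref{hier} with $\eps=0$.

\begin{definition}
An initial value $q_{0,\eps}\in\mathcal K_{\vartheta_0}$ is \emph{admissible} if $\eps^{-|\eta|}q_{0,\eps}(\eta)$ is the correlation function of a state $\mu_{0,\eps}$. We write $\delta_\eps=\|q_{0,\eps}-e(\varrho_0;\cdot)\|_{\vartheta_0}$.
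\end{definition}
For example, $\mu_{0,\eps}=\pi_{\varrho_0/\eps}$ gives $\delta_\eps=0$.

\subsection{The results}
\subsubsection{General habitats}

\begin{theorem}\label{T1}
Let $q_{0,\eps}$ be admissible. Then \eqref{hier} has a solution for all $t\ge0$, and $\eps^{-|\eta|}q_{t,\eps}(\eta)$ is the correlation function of a state $\mu_{t,\eps}$. For every $T>0$ there is $C=C(T,\vartheta_0,\bar b,\bar\phi,\langle\phi\rangle)$ such that, for $t\le T$, $\eps\in(0,1]$ and almost all $\eta$,
\begin{equation}\label{T1a}
|q_{t,\eps}(\eta)-e(\varrho_t;\eta)|\le C(\eps+\delta_\eps)\,|\eta|^4\,(e^{\vartheta_0}+\bar bt)^{|\eta|}.
\end{equation}
Consequently, for each $\vartheta>\log(e^{\vartheta_0}+\bar bT)$,
\[
\sup_{t\le T}\|q_{t,\eps}-k_{\pi_{\varrho_t}}\|_\vartheta=O(\eps+\delta_\eps).
\]
\end{theorem}

In \cite{K} the approximating family need not come from states. In that generality the restriction in time cannot be removed.

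\begin{proposition}\label{P}
Let $b=\langle\phi\rangle=1$, $\varrho_0=0$ and $e^{\vartheta_0}=\pi$. There is a family $q_{0,\eps}$ with $q_{0,1}=e(0;\cdot)$ and $\|q_{0,\eps}-e(0;\cdot)\|_{\vartheta_0}\to0$ such that $\sup_{t\le1}\|q_{t,\eps}\|_\vartheta\to\infty$ for every $\vartheta$. Here the supremum is taken to be infinite if there is no solution on $[0,1]$.
\end{proposition}

Boundary effects will be measured by
\[
\partial(\Lambda)=\int_\Lambda b(x)\int_{\R^d\setminus\Lambda}\phi(x-y)\,dy\,dx .
\]
For cubes $\Lambda\uparrow\R^d$ we have $\partial(\Lambda)=o(|\Lambda|)$, and $\partial(\Lambda)\to0$ if $b$ is integrable.

\begin{theorem}\label{T2}
Let $\phi$ be even, $q_{0,\eps}$ admissible, $\Lambda$ compact, $t\ge0$ and $\eps\in(0,1]$.
\begin{itemize}
\item[(i)] With $C=C(\vartheta_0,\bar\phi,\langle\phi\rangle)$,
\[
\int_\Lambda\int_\Gamma|c_\eps(x,\gamma)-\dot\varrho_t(x)|\,\mu_{t,\eps}(d\gamma)\,dx\le C\sqrt{\eps+\delta_\eps}\int_\Lambda b\,dx+\bar b\,t\,\partial(\Lambda).
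\]
\item[(ii)] If $\kappa=0$ and $\mu_{0,\eps}=\pi_{\varrho_0/\eps}$, the relative entropy satisfies
\[
{\rm Ent}\big(\mu^\Lambda_{t,\eps}\,\big|\,\pi^\Lambda_{\varrho_t/\eps}\big)\le\frac{\eps\phi(0)}2\,\mu_{t,\eps}(N_\Lambda)+C_{t,\eps}\,\partial(\Lambda),
\]
with $C_{t,\eps}$ independent of $\Lambda$.
\end{itemize}
\end{theorem}

\subsubsection{The homogeneous habitat}
By the \emph{homogeneous case} we mean that $\phi$ is even, $b$ is a positive constant, and the initial population is empty. After changing the units of length and time, we may and do assume $b=\langle\phi\rangle=1$. Then $\varrho_t=\log(1+t)$, and $q^{(1)}_{t,\eps}$ does not depend on $x$. For $\kappa>0$ set
\begin{equation}\label{S}
S(t)=\frac1{(2\pi)^d}\int_{\R^d}\hat\phi(k)^2(1+t)^{-2\hat\phi(k)}\,dk .
\end{equation}
Since $\hat\phi$ is continuous and square integrable, $S(t)\le C(1+t)^{2\kappa}$ and $S(t)=t^{2\kappa+o(1)}$ as $t\to\infty$. For $\kappa=0$ set $S(t)=(1+t)^{2\beta}$, with an arbitrarily small $\beta>0$. The constants below do not depend on $t$ or $\eps$.

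\begin{theorem}\label{T3}
Consider the homogeneous case.
\begin{itemize}
\item[(i)] For each $n$ there is $C$ such that, whenever $t>0$ and $C\eps S(t)\le1$,
\[
\big\|q^{(n)}_{t,\eps}/\varrho_t^n-1\big\|_{L^\infty}\le C\eps S(t).
\]
\item[(ii)] If $\kappa>0$, there are $C$ and $\eps_0>0$ such that
\begin{equation}\label{low}
q^{(1)}_{t,\eps}-\varrho_t\ge C^{-1}\log\big(1+\eps S(t)\big)
\end{equation}
for $\eps\le\eps_0$ and $1\le t\le\exp(\eps^{-1/2})-1$. Under {\rm(d)}, this holds for all $t\ge1$.
\item[(iii)] If $\kappa>0$ and {\rm(c)} holds, then $q^{(1)}_{t,\eps}-\varrho_t\le C\log(1+\eps S(t))$ for $\eps\le\eps_0$ and all $t\ge1$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{T4}
Consider the homogeneous case with $\kappa=0$. For each $n$ and each compact $\Lambda$ there is $C$ such that, for all $\eps\in(0,1]$,
\begin{equation}\label{unif}
\sup_{t>0}\big\|q^{(n)}_{t,\eps}/\varrho_t^n-1\big\|_{L^1(\Lambda^n)}\le C\eps .
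\end{equation}
Moreover, with $a=\eps\phi(0)/2$, for all $t\ge0$,
\begin{equation}\label{dens}
0\le q^{(1)}_{t,\eps}-\varrho_t\le a\log(1+\varrho_t)+a+a^2/2 .
\end{equation}
\end{theorem}

\begin{corollary}\label{Cor}
In the homogeneous case, let $T_\eps\in[1,\infty]$ and consider the assertion
\begin{equation}\label{valid}
\lim_{\eps\to0}\ \sup_{0<t<T_\eps}\big\|q^{(n)}_{t,\eps}/\varrho_t^n-1\big\|_{L^1(\Lambda^n)}=0\quad\text{for all $n$ and all compact $\Lambda$}.
\end{equation}
It holds with $T_\eps=\infty$ if and only if $\hat\phi\ge0$. If $\kappa>0$, put
\[
\tau=\limsup_{\eps\to0}\frac{\log T_\eps}{\log(1/\eps)} .
\]
Then \eqref{valid} holds for $\tau<1/(2\kappa)$, even in the $L^\infty$ norm. It fails for $\tau>1/(2\kappa)$, already for $n=1$.
\end{corollary}

\subsection{Comments}
\subsubsection{Earlier work}
The scaling used here is that of \cite{FKK1}. For the Glauber dynamics, which has the birth rate \eqref{rate} together with deaths, the limit was obtained in \cite{FKK2} by semigroup methods, under a smallness condition on the birth rate relative to the death rate. Our model has no deaths. Lattice growth models with rates like \eqref{rate} are studied in \cite{SV}.

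For even $\phi$ and an empty initial state, the population can also be viewed as a random greedy independent set. The vertices are Poisson points of density $tb/\eps$, and two of them are joined with probability $1-e^{-\eps\phi(x-y)}$. From this viewpoint, the convergence of the density at a fixed $t$ is an analogue of the results of \cite{McD,KMMS} for locally tree-like graphs. In equilibrium, the sign of $\hat\phi$ is a known physical criterion for the clustering of soft particles \cite{Likos}. The failure of a mean-field limit near an unstable equilibrium was proved for Vlasov dynamics in \cite{HN}. The methods that we borrow are credited where they are used.

\subsubsection{Theorems \ref{T1} and \ref{T2}}
The rate in Theorem \ref{T1} is optimal. In the homogeneous case, $q^{(1)}_{t,\eps}-\varrho_t$ and its first derivative vanish at $t=0$, where the second derivative is $\int(\phi-\phi_\eps)\ge\eps/C$. The third derivative is $O(\eps)$ on $[0,1]$ by \eqref{ovs} and \eqref{T1a}. So the error is at least $\eps t^2/C$ for small $t$.

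For Poisson initial states, Theorem \ref{T2}(i) shows that the spatial average of $|q^{(1)}_{t,\eps}-\varrho_t|$ is $O(t\sqrt\eps)$. In this sense the kinetic equation is valid for $t\ll\eps^{-1/2}$, whatever $b$ and the even $\phi$ are. By Corollary \ref{Cor}, no exponent larger than $1/2$ has this property: for the potentials $\frac12[\phi(\cdot-z)+\phi(\cdot+z)]$ one has $\kappa\to1$ as $|z|\to\infty$.

\subsubsection{Theorems \ref{T3} and \ref{T4}}
At $\eps=1$, estimate \eqref{dens} gives the microscopic density as $\log t+O(\log\log t)$. For positive definite $\phi$, this turns the logarithmic upper bound of \cite[Theorem 2.8]{K} into an asymptotic formula. In contrast, if $\kappa>0$ and (d) holds, then $\liminf_{t\to\infty}q^{(1)}_{t,\eps}/\varrho_t\ge1+1/C$ uniformly in small $\eps$. The limits $\eps\to0$ and $t\to\infty$ then do not commute.

We do not decide whether \eqref{unif} holds in the $L^\infty$ norm; for $\kappa=0$, Theorem \ref{T3}(i) gives convergence in that norm up to any power of $1/\eps$. Nor do we know whether (d) is needed for \eqref{low} at very late times. The exact horizon is determined here only in the homogeneous case.

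\section{The Evolution of States}\label{S3}

We now drop the index $\eps$ from $q_{t,\eps}$ and $\mu_{t,\eps}$. For random variables, $\|\cdot\|_p$ is the $L^p(\PP)$ norm. The constant $C$ may change from line to line.

\subsection{The process}
We follow the construction of Garcia and Kurtz \cite{GK}. Let $\Pi$ be a Poisson measure on $\R^d\times(0,\infty)^2$ with intensity $\eps^{-1}dx\,dt\,dz$, and let $\gamma_0$ be independent of $\Pi$. We also allow finitely many points to be \emph{inserted} at prescribed places and times.

\begin{lemma}\label{Lproc}
There is a unique adapted process $\gamma_t$ which consists of $\gamma_0$, the points inserted up to time $t$, and the positions $x$ of those atoms $(x,u,z)$ of $\Pi$ for which $u\le t$ and $z\le c_u(x):=c_\eps(x,\gamma_{u-})$.
\end{lemma}
\begin{proof}
Given a predictable field $0\le c\le b$, define $\gamma^c$ by the stated acceptance rule and put $(\mathcal Tc)_t(x)=c_\eps(x,\gamma^c_{t-})$. The function $e^{-v}$ is $1$-Lipschitz for $v\ge0$, so the compensation formula gives
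\[
\sup_x\E|(\mathcal Tc-\mathcal Tc')_t(x)|\le\bar b\langle\phi\rangle\int_0^t\sup_x\E|c_u(x)-c'_u(x)|\,du .
\]
Picard iteration yields a fixed point, and Gr\"onwall's inequality yields its uniqueness.
\end{proof}

The iteration also shows that the process depends measurably on the data, and that it is stationary in space in the homogeneous case without insertions. The newcomers are dominated by a Poisson process. This provides the integrability, on bounded time intervals, needed for the martingale computations below. Put
\[
\nu_t=\eps\sum_{x\in\gamma_t}\delta_x,\qquad U_t=\phi*\nu_t,\qquad V_t=U_t-\phi*\varrho_t,\qquad g_t=e^{-V_t}-1 .
\]
Then $c_t-\dot\varrho_t=\dot\varrho_tg_{t-}$. We omit left limits where they play no role. Let $M(dt,dx)$ be $\eps$ times the counting measure of the accepted atoms, minus its compensator $c_t(x)\,dt\,dx$. Write $M_t=M((0,t]\times\cdot)$ and $\mathcal M_t=\phi*M_t$. For predictable $h$,
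\begin{equation}\label{iso}
\E\Big(\int h\,dM\Big)^2=\eps\,\E\iint h^2c\,dt\,dx .
\end{equation}
We will often use the convex functions
\[
f(v)=e^{-v}-1+v\quad(v\in\R),\qquad\psi(g)=(1+g)\log(1+g)-g\quad(g\ge-1).
\]
They are nonnegative and satisfy
\begin{equation}\label{Young}
-gv\le f(v)+\psi(g),\quad\text{with equality if }g=e^{-v}-1,
\end{equation}
\begin{equation}\label{psi}
\frac{g^2}{2(2+g)}\le\psi(g)\le g^2 .
\end{equation}

\subsection{The correlation functions}
Let $\gamma_0$ have the law $\mu_0$. For almost every $\zeta\in\Gamma_0$ with $q_0(\zeta)>0$, the reduced Palm distribution of $\mu_0$ at $\zeta$ has the correlation function
\begin{equation}\label{palm}
\xi\mapsto\eps^{-|\xi|}q_0(\zeta\cup\xi)/q_0(\zeta).
\end{equation}
Let $\gamma^!$ have this distribution. Denote by $\E^{\zeta,\mathbf x,\mathbf t}$ the expectation for the process started from $\zeta\cup\gamma^!$, with $x_1,\dots,x_m$ inserted at the times $t_1,\dots,t_m$.

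\begin{lemma}\label{Lrep}
The law $\mu_t$ of $\gamma_t$ has the correlation function $\eps^{-|\eta|}q_t(\eta)$, where
\begin{equation}\label{rep}
q_t(\eta)=\sum_{\zeta\subset\eta}q_0(\zeta)\int_{[0,t]^m}\E^{\zeta,\mathbf x,\mathbf t}\prod_{i=1}^mc_{t_i}(x_i)\,d\mathbf t,\qquad\eta\setminus\zeta=\{x_1,\dots,x_m\}.
\end{equation}
This $q_t$ solves \eqref{hier} and satisfies
\begin{equation}\label{apriori}
0\le q_t(\eta)\le\|q_0\|_{\vartheta_0}(e^{\vartheta_0}+\bar bt)^{|\eta|}.
\end{equation}
\end{lemma}
\begin{proof}
In $\E\sum_{\eta\subset\gamma_t}G(\eta)$, split $\eta$ into $\zeta=\eta\cap\gamma_0$ and the newcomers. Apply the defining formula of the Palm distributions to $\zeta$, and the multivariate Mecke equation \cite[Theorem 4.4]{LP} to the newcomers. The latter replaces the sum over distinct atoms $(x_i,t_i,z_i)$ of $\Pi$ by the integral against the intensity, with these atoms added to $\Pi$.

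By uniqueness and induction over the ordered times, all the added atoms are accepted if and only if $z_i\le c_{t_i}(x_i)$ for each $i$, where $c$ is computed for the process with the $x_i$ inserted. That process does not depend on the $z_i$. Integrating them out gives \eqref{rep}, and \eqref{apriori} follows from $c\le\bar b$.

Let $G$ be bounded and supported on subsets of a compact set with a bounded number of points. The compensator of $\sum_{\eta\subset\gamma_t}G(\eta)$ has the time derivative
\[
\eps^{-1}\int\sum_{\zeta\subset\gamma_t}G(\zeta\cup x)\,c_\eps(x,\zeta)\sum_{\xi\subset\gamma_t\setminus\zeta}e(-\eps\phi_\eps(x-\cdot);\xi)\,dx ,
\]
where the sums run over finite sets. By \eqref{apriori}, the expectation converges absolutely. It equals $\int G(\eta)\eps^{-|\eta|}(L^{\eps,\Delta}q_t)(\eta)\lambda(d\eta)$, which proves \eqref{hier}.
\end{proof}

\section{The Mesoscopic Evolution}\label{S4}

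\subsection{The proof of Theorem \ref{T1}}
Only \eqref{T1a} remains to be proved. By \eqref{apriori} we may assume $\delta_\eps\le1$. Fix a term of \eqref{rep} with $n=|\eta|\ge1$, and put
\[
\E'=e^{-\vartheta_0|\zeta|}q_0(\zeta)\,\E^{\zeta,\mathbf x,\mathbf t}.
\]
This is integration against a positive measure of mass at most $2$. Under it,
\begin{equation}\label{Veq}
V_t=I+P_t+\mathcal M_t+\int_0^t\phi*(c_u-\dot\varrho_u)\,du .
\end{equation}
Here $I(x)=\eps\sum_{y\in\gamma^!}\phi(x-y)-(\phi*\varrho_0)(x)$, and $0\le P_t\le n\eps\bar\phi$ is the contribution of $\zeta$ and of the inserted points.

Use \eqref{palm} to compute the moments of $I$. With $\phi^x=\phi(x-\cdot)$,
\begin{align*}
e^{\vartheta_0|\zeta|}\E'I(x)&=\int\phi^x(y)\big[q_0(\zeta\cup y)-\varrho_0(y)q_0(\zeta)\big]dy,\\
e^{\vartheta_0|\zeta|}\E'I(x)^2&=\eps\int\phi^x(y)^2q_0(\zeta\cup y)\,dy+\iint\phi^x(y)\phi^x(z)\big[q_0(\zeta\cup y\cup z)\\
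&\qquad\qquad-2\varrho_0(z)q_0(\zeta\cup y)+\varrho_0(y)\varrho_0(z)q_0(\zeta)\big]dy\,dz .
\end{align*}
Both square brackets vanish if $q_0$ is replaced by $e(\varrho_0;\cdot)$. Therefore, uniformly in $x$ and in almost all $\zeta$,
\begin{equation}\label{I}
|\E'I(x)|\le C\delta_\eps,\qquad\E'I(x)^2\le C(\eps+\delta_\eps).
\end{equation}
Also $\E'\mathcal M_t=0$, and $\E'\mathcal M_t^2\le C\eps$ by \eqref{iso}. Since $U_t$ and $\phi*\varrho_t$ are nonnegative,
\[
|c-\dot\varrho|\le\bar b|V|,\qquad|c-\dot\varrho+\dot\varrho V|\le\bar bV^2/2 .
\]
Insert the first inequality in \eqref{Veq} and apply Gr\"onwall's inequality to $\sup_x\E'V_t(x)^2$. Then insert the second one and apply it to $\sup_x|\E'V_t(x)|$. The result is
\[
\E'V_t(x)^2+|\E'V_t(x)|\le Cn^2(\eps+\delta_\eps),\qquad t\le T,\ x\in\R^d,
\]
and the same holds for $V_{t-}$. Taylor's formula for $\exp(-\sum_iU_{t_i-}(x_i))$ now gives, with $V_i=V_{t_i-}(x_i)$,
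\begin{align*}
\Big|\E'\Big(\prod_ic_{t_i}(x_i)-\prod_i\dot\varrho_{t_i}(x_i)\Big)\Big|&\le\bar b^m\Big(\sum_i|\E'V_i|+\frac12\E'\Big(\sum_iV_i\Big)^2\Big)\\
&\le C\bar b^mn^4(\eps+\delta_\eps).
\end{align*}
Compare \eqref{rep} with the identity
\[
e(\varrho_t;\eta)=\sum_{\zeta\subset\eta}e(\varrho_0;\zeta)\int_{[0,t]^m}\prod_i\dot\varrho_{t_i}(x_i)\,d\mathbf t .
\]
The terms indexed by $\zeta$ differ by at most $Cn^4(\eps+\delta_\eps)e^{\vartheta_0|\zeta|}(\bar bt)^m$. Summation over $\zeta$ gives \eqref{T1a}. \qed

\subsection{The proof of Proposition \ref{P}}
The complex function $z_t=i\pi+\log(1-t)$ solves $\dot z=e^{-z}$. Hence
\[
h_t={\rm Re}\,e(z_t;\cdot)-e(\log(1+t);\cdot),\qquad t<1,
\]
solves \eqref{hier} with $\eps=0$. We have $h_0\in\mathcal K_{\vartheta_0}$, while $h_t^{(1)}\to-\infty$ as $t\to1$. Let $h_{t,\eps}$ solve \eqref{hier} with the initial value $h_0$, and put $R_j(\eps)=\sup_{t\le1}\|h_{t,\eps}\|_j$, with the convention of the statement.

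We claim that $R_j(\eps)\to\infty$ as $\eps\to0$, for each $j\in\mathbb N$. Otherwise the functions $e^{-j|\eta|}h_{t,\eps}(\eta)$ converge weakly$^*$ in $L^\infty([0,1]\times\Gamma_0)$ along a sequence $\eps\to0$. The operator $L^{0,\Delta}:\mathcal K_j\to\mathcal K_{j+1}$ is weak$^*$ continuous, by Fubini's theorem. Together with \eqref{ovs}, this produces a solution for $\eps=0$ which is bounded in $\mathcal K_j$ on $[0,1]$. By uniqueness it equals $h_t$ for $t<1$, a contradiction.

Choose $j(\eps)\to\infty$ so slowly that $R_{j(\eps)}(\eps)\ge j(\eps)^2$ for small $\eps$. For these $\eps$ take $q_{0,\eps}=e(0;\cdot)+h_0/j(\eps)$, and for the others take $e(0;\cdot)$. The solution issuing from $e(0;\cdot)$ is bounded by \eqref{apriori}, so the assertion follows by linearity. \qed

\subsection{The proof of Theorem \ref{T2}}
\subsubsection{Claim (i)}
The kinetic rate $p=\dot\varrho$ solves $\dot p=-p\,(\phi*p)$. For even $\phi$ this flow is a contraction in $L^1$. A similar stability property of greedy independent sets was found in \cite{CHK}. We regularize the $L^1$ distance so that the contraction survives the noise.

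Put $\omega^2=4\eps\bar\phi$. Since $|c-p|\le b$, we may assume $\omega\le1$ and $\delta_\eps\le1$. Set
\[
\Theta=\sqrt{(c-p)^2+\omega^2cp}=p\,j(V),\qquad j(v)=\sqrt{(e^{-v}-1)^2+\omega^2e^{-v}} .
\]
In the Appendix we check that
\begin{equation}\label{j}
\Big|j'(v)+\frac{j(v)}2\Big|\le\frac{1+e^{-v}}2,\qquad j''(v+h)\le e^{-v}\Big(1+\frac2{j(v)}\Big)\quad\text{for }0\le h\le\eps\bar\phi .
\end{equation}
The process $V_t(x)$ has drift $-\phi*p$ and jumps by $\eps\phi(x-y)$ with intensity $\eps^{-1}c(y)\,dy$. Put $\bar c=(c+p)/2$. By Taylor's formula, the compensator of $\Theta_t(x)$ has time derivative at most
\[
-\Theta\,(\phi*\bar c)+p\Big(j'+\frac j2\Big)\big(\phi*(c-p)\big)+\frac{\eps\bar\phi}2\Big(1+\frac2j\Big)c\,(\phi*c),
\]
with $j$ and $j'$ evaluated at $V$. Now $\Theta-|c-p|\ge\omega^2c/(2j)=2\eps\bar\phi c/j$ and $\bar c\ge c/2$. So the first term absorbs the one containing $1/j$, and
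\begin{equation}\label{Theta}
\frac d{dt}\E\Theta\le\E\big[\bar c\,(\phi*|c-p|)-|c-p|\,(\phi*\bar c)\big]+\frac{\eps\bar\phi}2\,\E[c\,(\phi*c)] .
\end{equation}
As $\phi$ is even, the first square bracket has integral at most $\bar b\,\partial(\Lambda)$ over $\Lambda$. Further, $\frac d{dt}\E c=-\E[c\,(\phi_\eps*c)]$ and $\phi_\eps\ge\phi/2$, whence $\int_0^\infty\E[c\,(\phi*c)]\,dt\le2b$. Finally,
\[
\E\Theta_0\le b\,(\E|V_0|+\omega)\le Cb\sqrt{\eps+\delta_\eps}
\]
by \eqref{I} with $\zeta=\varnothing$. Integrating \eqref{Theta} and using $|c-p|\le\Theta$, we obtain (i).

\subsubsection{Claim (ii)}
We use a modulated energy, in the sense of \cite{Ser}. The corresponding inequality for deterministic greedy sequences appears in \cite{BS}. Put $a=\eps\phi(0)/2$, $\chi_t=\nu_t-\varrho_t\,dx$, and
\[
H_\Lambda(\chi)=\frac12\iint_{\Lambda^2}\phi(x-y)\,\chi(dx)\,\chi(dy)\ge0 .
\]
An arrival at $x\in\Lambda$ increases $H_\Lambda(\chi)$ by $\eps(\phi*1_\Lambda\chi)(x)+\eps a$. Hence, for $u\le t$,
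\begin{equation}\label{energy}
\begin{split}
\E H_\Lambda(\chi_t-\chi_u)={}&\E\int_u^t\!\!\int_\Lambda\dot\varrho_r\,g_r(V_r-V_u)\,dx\,dr\\
&+a\,\E(\nu_t-\nu_u)(\Lambda)+O(\partial(\Lambda)).
\end{split}
\end{equation}
The last term, whose constant depends on $t$, comes from dropping $1_\Lambda$ in the convolution. Here we used $|\dot\varrho g|\le b$ and the boundedness of the density of $\E|\chi_r|$.

For the Poisson initial state, $\E H_\Lambda(\chi_0)=a\,\E\nu_0(\Lambda)$. The same computation for $H_\Lambda(\chi_t)$, together with $-gV\ge\psi(g)$, thus gives
\begin{equation}\label{ent}
\E\int_0^t\!\!\int_\Lambda\dot\varrho_r\,\psi(g_r)\,dx\,dr\le a\,\E\nu_t(\Lambda)+O(\partial(\Lambda)).
\end{equation}

Let $\Phi$ be a bounded function of $\gamma\cap\Lambda$, and put
\[
h_r(\gamma)=\int e^{\Phi(\gamma\cup\gamma')}\,\pi_{(\varrho_t-\varrho_r)/\eps}(d\gamma'),\qquad v_r(x)=\log h_r(\gamma_r)-\log h_r(\gamma_r\cup x).
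\]
The backward equation for $h_r$ and \eqref{Young} yield
\[
\frac d{dr}\E\log h_r(\gamma_r)=\frac1\eps\,\E\int_\Lambda\dot\varrho_r\big[-g_rv_r-f(v_r)\big]dx\le\frac1\eps\,\E\int_\Lambda\dot\varrho_r\,\psi(g_r)\,dx .
\]
By Jensen's inequality, $\E\log h_0(\gamma_0)\le\log\pi_{\varrho_t/\eps}(e^\Phi)$. Therefore $\mu_t(\Phi)-\log\pi_{\varrho_t/\eps}(e^\Phi)$ is at most $\eps^{-1}$ times the left-hand side of \eqref{ent}. Its supremum over $\Phi$ is the relative entropy. \qed

\section{The Homogeneous Habitat}\label{S5}

\subsection{Logarithmic time}
From now on we index the processes by $s=\varrho_t=\log(1+t)$. The map $(x,t,z)\mapsto(x,s,e^sz)$ preserves the intensity of $\Pi$. In the new variables $V_s=U_s-s$, and an atom $(x,s,z)$ is accepted if $z\le e^{-V_{s-}(x)}$. For the process without insertions, set
\[
m_s=q^{(1)}_t,\qquad D_s=m_s-s,\qquad F_s=\E f(V_s),\qquad\Psi_s=\E\psi(g_s).
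\]
By stationarity the spatial argument can be omitted. Since $\E V_s=D_s$ and $\E g_s=\dot D_s$,
\begin{equation}\label{DF}
\dot D_s+D_s=F_s,\qquad D_s=\int_0^se^{u-s}F_u\,du\ge0 .
\end{equation}

\begin{lemma}\label{Lmass}
Assume {\rm(c)}. For a compact $\Lambda$ and $s\ge1$, put
\[
W=\nu_s(\Lambda)+\int_0^s\!\!\int_\Lambda e^{-V_u}\,dx\,du+s|\Lambda| .
\]
Then $\|W\|_p\le C_ps$ for each $p<\infty$, and $\PP(W>C_0s)\le C\eps^2$ for some $C_0$. The constants do not depend on $s$ or $\eps$.
\end{lemma}
\begin{proof}
Cover $\Lambda$ by disjoint cubes $Q$ of diameter at most $r_*$. Once $\nu_u(Q)\ge s/\phi_*$, an atom in $Q$ can be accepted only if $z\le e^{u-s}$. Thus $\nu_s(\Lambda)\le Cs+\eps\mathcal P$, where $\mathcal P$ is a Poisson variable of mean at most $C/\eps$. We have $\eps\|\mathcal P-\E\mathcal P\|_p\le C_p\sqrt\eps$. The difference of the first two terms of $W$ is the martingale $M_s(\Lambda)$, whose quadratic variation is $\eps\nu_s(\Lambda)$. So $\|M_s(\Lambda)\|_p\le C_p\sqrt{\eps s}$ by the Burkholder--Davis--Gundy inequality. Both claims follow, the second by Markov's inequality with $p=4$.
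\end{proof}

\subsection{The linear stage}
Let
\[
K_s=\sum_{l\ge0}\frac{(-s)^l}{l!}\,\phi^{*(l+1)},\qquad\text{so that}\quad\hat K_s=\hat\phi\,e^{-s\hat\phi},
\]
and put $\theta_s=\sqrt{\eps S(t)}$. If $\kappa>0$, then $\theta_s=\sqrt\eps\|K_s\|_{L^2}$. In this case $\log\theta_s$ is convex, and its derivative lies in $[-1,\kappa]$ and tends to $\kappa$; we fix $\beta\in(\frac34\kappa,\kappa)$. If $\kappa=0$, then $\theta_s=\sqrt\eps e^{\beta s}$. In both cases
\begin{equation}\label{theta}
\sqrt\eps\,\|K_s\|_{L^2}\le C\theta_s,\qquad\theta_u\le C\theta_se^{-\beta(s-u)}\quad(u\le s).
\end{equation}
In the convolution algebra $L^1(\R^d)$ with a unit adjoined, the exponential of $-\phi$ has spectral radius $\sup e^{-\hat\phi}=e^\kappa$. Since $4\beta/3>\kappa$, Gelfand's formula gives
\begin{equation}\label{K}
\|K_s\|_{L^1}+\|K_s\|_{L^2}+\sup|K_s|\le Ce^{4\beta s/3}.
\end{equation}
In particular, $\eps\sup|K_u|\le C\theta_s^2$ for $u\le s$.

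Allow at most $n$ points $x_i$ to be inserted, at times $s_i>0$. Since $g=-V+f(V)$, Duhamel's formula applied to \eqref{Veq} reads
\begin{equation}\label{duh}
\begin{split}
V_s(x)={}&\int_0^s\!\!\int K_{s-u}(x-y)\,M(du,dy)+\eps\sum_{s_i\le s}K_{s-s_i}(x-x_i)\\
&+\int_0^s\big(K_{s-u}*f(V_u)\big)(x)\,du .
\end{split}
\end{equation}
Split the stochastic integral as $Z_s+Z'_s$, according to whether the accepted atoms have $z\le e^2$ or $z>e^2$. The two parts of $M$ have the compensator densities $\min(e^{-V_u},e^2)$ and $r_u:=(e^{-V_u}-e^2)_+$. The martingale defining $Z_s$ has predictable variation at most $C\theta_s^2$ and jumps at most $C\theta_s^2$. By the Burkholder--Rosenthal inequality,
\begin{equation}\label{Z}
\|Z_s(x)\|_p\le C_p\theta_s\qquad\text{for all }p<\infty,\text{ if }\theta_s\le1 .
\end{equation}

As in the instability arguments of \cite{GS,Gr}, we want to show that the linear term dominates until it reaches a small fixed size. The difficulty lies in the rare places where $V$ is already large. We control them through
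\[
w_u=(|V_u|-\theta_u^{3/4})_+ .
\]

\begin{lemma}\label{Llin}
For each $n$ there is $\bar\theta\in(0,1]$ with the following property. If $\theta_u\le\bar\theta$ for all $u\le s$, then for all $p,l\ge1$,
\begin{gather}
\|w_s(x)\|_2\le C_p\theta_s^p,\qquad\|V_s(x)-Z_s(x)\|_2\le C\theta_s^{3/2},\label{lin1}\\
\E V_s(x)^2+\E g_s(x)^2+\E f(lV_s(x))+|\E V_s(x)|\le C_l\theta_s^2 .\label{lin2}
\end{gather}
The constants do not depend on $x$, $s$, $\eps$ or the inserted points.
\end{lemma}
\begin{proof}
The function $\min(e^{-v},e^2)-1+v$ is $e^2$-Lipschitz and is at most $v^2$ for $|v|\le1$. Hence
\[
0\le f(V_u)\le\theta_u^{3/2}+e^2w_u+r_u .
\]
Since $3\beta/2>4\beta/3$, formulas \eqref{theta}--\eqref{duh} give
\begin{equation}\label{VZ}
\begin{gathered}
|V_u-Z_u|\le C\theta_u^{3/2}+\mathcal R_u,\\
\mathcal R_u:=|Z_u'|+\int_0^u|K_{u-v}|*(e^2w_v+r_v)\,dv .
\end{gathered}
\end{equation}
Choose $\bar\theta$ so that $C\bar\theta^{3/4}\le1/2$ for this $C$. Then
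\begin{equation}\label{w}
w_u\le(|Z_u|-\tfrac12\theta_u^{3/4})_++\mathcal R_u .
\end{equation}
By \eqref{Z}, the first term has $L^2$ norm at most $C_p\theta_u^p$, for every $p$.

To bound $r_u$ we use that $U$ never decreases. This gives $V_u\ge-u$ and $V_u\ge V_{u-v}-v$. So the event $V_u<-2-v$ forces $v\le u$ and $w_{u-v}\ge1$. Consequently, for $l\ge1$ and $i\in\{1,2\}$,
\begin{equation}\label{back}
(e^{-lV_u}-e^{2l})_+=\int_0^\infty le^{l(2+v)}1_{\{V_u<-2-v\}}\,dv\le le^{2l}\int_0^ue^{lv}w_{u-v}^i\,dv .
\end{equation}
Put
\[
\Omega_p=\sup_{u\le s}\sup_xe^{p\beta(s-u)}\|w_u(x)\|_2,
\]
which is finite by Poisson domination. For large $p$, the cases $i=1$ and $i=2$ of \eqref{back} with $l=1$ yield
\[
\|r_u\|_2\le\Omega_pe^{-p\beta(s-u)},\qquad\E r_u\le\Omega_p^2e^{-2p\beta(s-u)} .
\]
Estimate $Z'_u$ by the isometry \eqref{iso}, with $r$ in place of $c$, and use \eqref{K}. For large $p$ we get
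\[
\|\mathcal R_u\|_2\le Cp^{-1/2}\,\Omega_pe^{-p\beta(s-u)},
\]
where $C$ does not depend on $p$. Now \eqref{w} and \eqref{theta} give $\Omega_p\le C_p\theta_s^p+Cp^{-1/2}\Omega_p$. Hence $\Omega_p\le2C_p\theta_s^p$ for all large $p$. With \eqref{VZ} this proves \eqref{lin1}, and so $\E V_s^2\le C\theta_s^2$.

On $\{V_s\ge-2\}$ we have $g_s^2+f(lV_s)\le C_lV_s^2$. On the complement, $w_s\ge1$ and $g_s^2+f(lV_s)\le e^{-2V_s}+e^{-lV_s}$. This event contributes $O(\theta_s^2)$, by \eqref{back} and the bound on $\Omega_p$ with $p$ large. Finally, take expectations in \eqref{duh} and use \eqref{theta} and \eqref{K} to get $|\E V_s|\le C\theta_s^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(i)]
If $\theta_s$ is small enough, Lemma \ref{Llin} applies on $[0,s]$ by \eqref{theta}. In logarithmic time, \eqref{rep} becomes
\[
q^{(n)}_t(x_1,\dots,x_n)=\int_{[0,s]^n}\E^{\varnothing,\mathbf x,\mathbf s}\exp\Big(-\sum_iV_i\Big)d\mathbf s,\qquad V_i=V_{s_i-}(x_i).
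\]
Almost surely, $V_i$ is the value $V_{s_i}(x_i)$ for the process in which only the earlier points are inserted. So \eqref{lin2} applies to it. By convexity,
\[
0\le\exp\Big(-\sum_iV_i\Big)-1+\sum_iV_i\le\frac1n\sum_if(nV_i).
\]
The integrand is therefore $1+O(\theta_s^2)$, as required.
\end{proof}

No points are inserted in the rest of the paper. Let $\kappa>0$. After decreasing $\bar\theta$, we have
\begin{equation}\label{Ftwo}
C^{-1}\theta_s^2\le F_s\le C\theta_s^2\qquad\text{if }s\ge\tfrac12\text{ and }\sup_{u\le s}\theta_u\le\bar\theta .
\end{equation}
The upper bound is \eqref{lin2}, and it holds for $s<\frac12$ too. For the lower bound, note that $\PP(|V_u|\le1)\ge1/2$ for $u\le s$. Hence $\E Z_s^2\ge C^{-1}\int_0^s\theta_u^2\,du\ge C^{-1}\theta_s^2$. H\"older's inequality and \eqref{Z} give $\E|Z_s|\ge\|Z_s\|_2^3/\|Z_s\|_4^2\ge C^{-1}\theta_s$. By \eqref{lin1}, also $\E|V_s|\ge C^{-1}\theta_s$ if $\bar\theta$ is small. Since $f(v)\ge f(|v|)$, Jensen's inequality gives $F_s\ge f(\E|V_s|)$, which proves \eqref{Ftwo}.

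\subsection{The nonlinear stage}
We now show that the pattern created in the linear stage keeps growing. We will bound one quadratic quantity from both sides and obtain a differential inequality, in the spirit of Levine's concavity method \cite{Lev}. Put
\[
A_s=\int_0^sg_u\,du,\qquad\text{so that}\quad V_s=\phi*A_s+\mathcal M_s .
\]
Let $h$ be a bounded field, jointly stationary with the process and determined by its history up to time $s'$. For $s\ge s'$, the product rule gives
\[
-\frac d{ds}\E[(A_s+h)V_s]=-\E[g_sV_s]-\E[(A_s+h)(\phi*g_s)] .
\]
By stationarity and the evenness of $\phi$, the convolution can be moved to the other factor. The equality case of \eqref{Young} then yields
\begin{equation}\label{vir}
-\frac d{ds}\E[(A_s+h)V_s]=2(F_s+\Psi_s)+\E[g_s\mathcal M_s]-\E[g_s(\phi*h)] .
\end{equation}

\begin{lemma}\label{Lnoise}
Let $\eps\bar\phi\le1/2$ and $0\le s'\le s$. Then
\begin{equation}\label{noise}
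-\int_{s'}^s\E[g_u\mathcal M_u]\,du\le\frac12\int_{s'}^s\Psi_u\,du+\mathcal E(s),\qquad\mathcal E(s)=2\eps\bar\phi\,s(1+m_s).
\end{equation}
Under {\rm(d)}, and for $s'\ge1$, one may instead take $\mathcal E(s)=C\eps^\sigma s^{2-\sigma}$, where $\sigma=\alpha/(2d+2\alpha)$.
\end{lemma}
\begin{proof}
Let $B_u=\int_0^ue^{-V_v}dv$ and
\[
X_u=\mathcal M_u+\eps\bar\phi\,(\phi*B_u)=U_u-(1-\eps\bar\phi)(\phi*B_u).
\]
At each $x$, the process $\exp(-2U_u+2\phi_{2\eps}*B_u)$ is a martingale, and $\phi_{2\eps}\ge(1-\eps\bar\phi)\phi$. Hence $\E e^{-2X_u}\le1$. It follows that $\E e^{-X_u}\le1$ and
\[
\E f(2X_u)\le2\E X_u=2\eps\bar\phi\,\E(\phi*B_u).
\]
Applying \eqref{Young} with $v=2X_u$, we get
\[
-\E[g_u\mathcal M_u]\le\tfrac12\Psi_u+\eps\bar\phi\,\E[e^{-V_u}(\phi*B_u)] .
\]
Next, $\frac12\phi*B_u\le u+V_u-X_u$ and $e^{-V_u}(V_u-X_u)\le e^{-X_u}$. The last expectation is therefore at most $2(u\dot m_u+1)$. Integration gives \eqref{noise}.

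Since $\mathcal M$ is a martingale, $\int_0^s\E[g_u\mathcal M_u]\,du=\E[A_s\mathcal M_s]$. The second claim thus follows from the estimate
\begin{equation}\label{AM}
|\E[A_s\mathcal M_s]|\le C\eps^\sigma s^{2-\sigma},\qquad s\ge1,
\end{equation}
which is proved under (d) in the Appendix.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(ii) and (iii)]
Let $\delta\le\bar\theta$ be a small number, to be fixed below, and let $s_0$ be the first time at which $\theta_s=\delta$. For small $\eps$ we have $1\le s_0\le C\log(1/\eps)$. For $\log2\le s\le s_0$, both claims follow from \eqref{DF} and \eqref{Ftwo}. For $s\ge s_0$ and fixed $\delta$, the quantity $\log(1+\theta_s^2)$ lies between two positive multiples of $1+s-s_0$. It remains to compare $D_s$ with $1+s-s_0$. In Steps 1 and 2, the constants do not depend on $\delta$.

\emph{Step 1: the state at time $s_0$.} Put $A^*=\max(A_{s_0},-1)$ and $h=A^*-A_{s_0}$. By \eqref{lin2} and \eqref{theta},
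\begin{equation}\label{Astar}
\|A^*\|_2\le\|A_{s_0}\|_2\le C\delta .
\end{equation}
Since $g\ge-1$, the event $h>v$ implies $v\le s_0$ and $A_{s_0-v}<-1$. On the other hand, $-g_u\le\theta_u^{3/4}+w_u$, and $\int_0^{s_0}\theta_u^{3/4}du\le1/2$ for small $\delta$. By \eqref{lin1}, for every $p$,
\[
\PP(h>v)\le\PP\Big(\int_0^{s_0-v}w_u\,du>\frac12\Big)\le C_p\delta^pe^{-p\beta v}.
\]
Taking $p$ large, we obtain
\begin{equation}\label{h}
2\E h^2\le\E f(-2h)\le C\delta^4 .
\end{equation}
Integrate \eqref{vir} over $[0,s_0]$, with the zero field in place of $h$. By \eqref{noise} and \eqref{Ftwo},
\[
-\E[A_{s_0}V_{s_0}]\ge C^{-1}\delta^2-C\eps s_0^2 .
\]
Also $|\E[hV_{s_0}]|\le C\delta^3$ by \eqref{h}. In view of \eqref{Astar}, there are constants $L\ge1$ and $c_*>0$, independent of $\delta$, such that
\begin{equation}\label{start}
-\E[A^*V_{s_0}]-L^{-1}\|A^*\|_2^2\ge2c_*\delta^2
\end{equation}
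for all small $\delta$ and all $\eps\le\eps_0(\delta)$.

\emph{Step 2: the differential inequality.} By \eqref{Young}, Jensen's inequality and \eqref{h},
\[
\E[g_u(\phi*h)]\le\tfrac12\Psi_u+\tfrac12\E f(-2\phi*h)\le\tfrac12\Psi_u+C\delta^4 .
\]
Hence \eqref{vir} and \eqref{noise} give, for $s\ge s_0$,
\[
-\E[(A_s+h)V_s]\ge-\E[A^*V_{s_0}]+\int_{s_0}^s(2F_u+\Psi_u)\,du-C\delta^4(s-s_0)-\mathcal E(s).
\]
For an upper bound, write $A_s+h=L\cdot(A^*/L)+\int_{s_0}^sg_u\,du$. Apply \eqref{Young} with $v=V_s$ to $A^*/L\ge-1$ and to each $g_u$. With \eqref{psi} and $\ell=\ell(s):=L+s-s_0$, this gives
\[
-\E[(A_s+h)V_s]\le\ell F_s+L^{-1}\|A^*\|_2^2+\int_{s_0}^s\Psi_u\,du .
\]
The integrals of $\Psi$ cancel. By \eqref{start}, the function $\Phi(s)=c_*\delta^2+\int_{s_0}^sF_u\,du$ satisfies
\[
\ell\,\Phi'\ge2\Phi-C\delta^4\ell-\mathcal E,\qquad\text{that is,}\qquad(\Phi/\ell^2)'\ge-C\delta^4\ell^{-2}-\mathcal E\ell^{-3}.
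\]
Integrate the second form and substitute the result in the first one:
\begin{equation}\label{Flow}
\frac{F_s}{\ell(s)}\ge\frac{2c_*\delta^2}{L^2}-3C\delta^4-\frac{\mathcal E(s)}{\ell(s)^2}-2\int_{s_0}^s\frac{\mathcal E(u)}{\ell(u)^3}\,du .
\end{equation}
Now fix $\delta$ so small that $3C\delta^4\le c_*\delta^2/L^2$.

\emph{Step 3: the lower bound.} Let $s_0\le\bar s\le\eps^{-1/2}$. If $m_{\bar s}>2\bar s$, then $D_{\bar s}>\bar s\ge1+\bar s-s_0$, as required. Otherwise, since $m$ increases and $s\le s_0\ell(s)$, we have $\mathcal E(s)\le C\sqrt\eps\,s_0\ell(s)$ on $[s_0,\bar s]$. The last two terms of \eqref{Flow} are then $O(\sqrt\eps\log(1/\eps))$. So $F_s\ge C^{-1}\ell(s)$ on $[s_0,\bar s]$ for small $\eps$. Together with \eqref{Ftwo} and \eqref{DF}, this gives $D_{\bar s}\ge C^{-1}(1+\bar s-s_0)$.

Under (d), use $\mathcal E(s)\le C\eps^\sigma s_0^2\ell(s)^{2-\sigma}$ instead. The last two terms of \eqref{Flow} are then $O(\eps^\sigma\log^2(1/\eps))$ uniformly in $s\ge s_0$, and no restriction on $\bar s$ is needed. This proves (ii).

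\emph{Step 4: the upper bound.} Assume (c). We restart at time $s_0$ the argument of \cite[Theorem 2.8]{K}. Let $Q$ be a cube of diameter $r_*$ and put $Y_s=(\nu_s-\nu_{s_0})(Q)$. On $Q$ we have $V_s\ge V_{s_0}-(s-s_0)+\phi_*Y_s$. Therefore
\[
\frac d{ds}\E e^{\phi_*Y_s}=\frac{e^{\eps\phi_*}-1}\eps\,\E\int_Qe^{\phi_*Y_s-V_s}\,dx\le Ce^{s-s_0}\,\E e^{-V_{s_0}}\le Ce^{s-s_0}.
\]
By Jensen's inequality, $m_s-m_{s_0}\le C(1+s-s_0)$. As $D_{s_0}\le C$, this proves (iii).
\end{proof}

\subsection{The proof of Theorem \ref{T4}}
\subsubsection{The density}
The form $H_\Lambda$ is convex, so $\E H_\Lambda(\chi)\ge H_\Lambda(\E\chi)$. Divide \eqref{energy} by $|\Lambda|$ and let the cube $\Lambda$ grow. For $u\le s$ we obtain
\[
\tfrac12(D_s-D_u)^2\le\int_u^s\E[g_v(V_v-V_u)]\,dv+a(s-u)+a(D_s-D_u),
\]
and hence
\begin{equation}\label{en2}
-\int_u^s\E[g_v(V_v-V_u)]\,dv\le a(s-u)+a^2/2 .
\end{equation}
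For $u=0$ this reads
\begin{equation}\label{avg}
\int_0^s(F_v+\Psi_v)\,dv\le as+a^2/2 .
\end{equation}

To pass from time averages to a fixed time, we adapt the argument of Shamir and Zhang \cite{SZ} for the last iterate of stochastic gradient descent. Since $f'(V)=-g$, convexity gives $f(V_v)-f(V_u)\le-g_v(V_v-V_u)$. So \eqref{en2} implies
\[
\int_u^s(F_v-F_u)\,dv\le a(s-u)+a^2/2 .
\]
For $\bar F(h)=h^{-1}\int_{s-h}^sF_v\,dv$ this says that $\bar F'(h)\ge-a/h-a^2/(2h^2)$. Integrate from $h$ to $s$ and bound $\bar F(s)$ by \eqref{avg}. We get
\[
\int_{(s-h)_+}^sF_v\,dv\le ah\big(1+\log(1+s/h)\big)+a^2/2
\]
for $h\le s$. For $h>s$ the same bound follows directly from \eqref{avg}. By \eqref{DF}, the integral of the left-hand side against $e^{-h}dh$ over $(0,\infty)$ is $D_s$. Jensen's inequality for the probability measure $he^{-h}dh$ now gives \eqref{dens}.

\subsubsection{The higher correlation functions}
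For $s\le1$ and small $\eps$, estimate \eqref{unif} follows from Theorem \ref{T3}(i). For $s\le1$ and the remaining $\eps$, it follows from $q_t^{(n)}\le t^n\le(2s)^n$.

Fix $s\ge1$. For a symmetric function $h$ on $\Lambda^n$ with $|h|\le1$, put
\[
G^n_u(h)=\eps^n\sum h(x_1,\dots,x_n),\qquad\Delta^n_u(h)=G^n_u(h)-u^n\int_{\Lambda^n}h ,
\]
where the sum runs over ordered $n$-tuples of distinct points of $\gamma_u\cap\Lambda$. We show by induction on $n$ that, uniformly in such $h$ and in $u\le s$,
\begin{equation}\label{ind}
\|\Delta^n_u(h)\|_2\le C\sqrt\eps\,s^n,\qquad|\E\Delta^n_u(h)|\le C\eps s^n .
\end{equation}
The second bound gives \eqref{unif}, because $\E\Delta^n_s(h)=\int h\,(q^{(n)}_t-s^n)$.

For $n=0$ we have $\Delta^0=0$. For $n\ge1$, with $h_x=h(x,\cdot)$,
\begin{equation}\label{dec}
\begin{split}
\frac1n\Delta^n_u(h)={}&\int_0^u\!\!\int_\Lambda G^{n-1}_{v-}(h_x)\,M(dv,dx)\\
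&+\int_0^u\!\!\int_\Lambda\big[G^{n-1}_v(h_x)\,g_v(x)+\Delta^{n-1}_v(h_x)\big]dx\,dv .
\end{split}
\end{equation}
The term with $\Delta^{n-1}$ satisfies both bounds by the induction hypothesis. Let $W$ be as in Lemma \ref{Lmass}, so that $|G^{n-1}_v|\le W^{n-1}$ and $|\Delta^{n-1}_v|\le2W^{n-1}$. The martingale term has mean zero and second moment at most $\eps\,\E W^{2n-1}\le C\eps s^{2n}$.

It remains to treat the term with $g$. Put
\[
Y=\int_0^s\!\!\int_\Lambda|g|\,dx\,dv,\qquad J=\int_0^s\!\!\int_\Lambda\psi(g)\,dx\,dv,\qquad\mathcal A=\{W\le C_0s\}.
\]
Then $Y\le W$, and $Y^2\le2WJ$ by \eqref{psi} and the Cauchy--Schwarz inequality. By \eqref{avg} and Lemma \ref{Lmass},
\begin{equation}\label{bad}
\E J\le C\eps s,\qquad\E[W^p1_{\mathcal A^c}]\le C_p\eps s^p .
\end{equation}
Splitting the expectation along $\mathcal A$ gives $\E[W^{2n-2}Y^2]\le C\eps s^{2n}$. This proves the first bound in \eqref{ind}.

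For the second one, write $G_v^{n-1}(h_x)=v^{n-1}\int h_x+\Delta^{n-1}_v(h_x)$. The deterministic part contributes $O(\eps s^n)$, since by \eqref{DF} and \eqref{avg}
\[
\int_0^s|\E g_v|\,dv\le\int_0^s(F_v+D_v)\,dv\le2\int_0^sF_v\,dv\le C\eps s .
\]
On $\mathcal A$, the ratio $\Delta^{n-1}/s^{n-1}$ is bounded. There, \eqref{Young} yields
\[
|g\,\Delta^{n-1}|\le s^{n-1}\psi(g)+Cs^{1-n}(\Delta^{n-1})^2 .
\]
The expected integral of the right-hand side is $O(\eps s^n)$, by \eqref{bad} and the induction hypothesis. The event $\mathcal A^c$ contributes at most $2\E[W^n1_{\mathcal A^c}]=O(\eps s^n)$. This completes the induction. \qed

\subsection{The proof of Corollary \ref{Cor}}
For $\kappa=0$, apply Theorem \ref{T4}. Let $\kappa>0$. If $\tau<1/(2\kappa)$, then $\sup_{t<T_\eps}\eps S(t)\to0$, and Theorem \ref{T3}(i) applies. If $\tau>1/(2\kappa)$, choose $\tau'\in(1/(2\kappa),\tau)$ and put $t=\eps^{-\tau'}$. Then $t<T_\eps$ along a sequence $\eps\to0$. By \eqref{low},
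\[
\liminf_{\eps\to0}\Big(\frac{q^{(1)}_{t,\eps}}{\varrho_t}-1\Big)\ge\frac{2\kappa\tau'-1}{C\tau'}>0 .
\]
So \eqref{valid} fails for $n=1$. This includes the case $T_\eps=\infty$. \qed

\section*{Appendix}

\subsection*{The proof of (\ref{j})}
Write $j(v)=e^{-v/2}G(v)$, where $G^2=4\sinh^2(v/2)+\omega^2$. Then $|G'|\le\cosh(v/2)\le G/\omega$. Since $j'+j/2=e^{-v/2}G'$, the first inequality follows. We also get $|j'|\le2j/\omega$. For $0\le h\le\eps\bar\phi=\omega^2/4$, this implies
\[
j(v+h)\ge e^{-\omega/2}j(v)\ge j(v)/2 .
\]
Next put $z=e^{-v}$ and $z_0=1-\omega^2/2$. Then $j(v)=J(z)$, where $J^2=(z-z_0)^2+1-z_0^2$. Thus $|J'|\le1$ and $J''=(1-z_0^2)/J^3\le\omega^2/J^3$. As $J^2\ge\omega^2z$,
\[
j''(v)=zJ'+z^2J''\le e^{-v}\big(1+1/j(v)\big).
\]
Applying this at $v+h$ gives the second inequality.

\subsection*{The proof of (\ref{AM})}
Let $\varphi_h$ be the uniform probability density on the ball of radius $h\le1$ about the origin, and write
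\[
\mathcal M_s=\varphi_h*\mathcal M_s+(\phi-\varphi_h*\phi)*M_s .
\]
By Lemma \ref{Lmass}, for every unit cube $Q$ the variables $\int_Q|A_s|$ and $|M_s|(Q)$ have $L^2$ norms at most $Cs$. Also $\|\mathcal M_s\|_2^2=\eps m_s\|\phi\|_{L^2}^2\le C\eps s$. By stationarity,
\[
|\E[A_s(\varphi_h*\mathcal M_s)]|=|\E[(\varphi_h*A_s)\mathcal M_s]|\le Ch^{-d}s\sqrt{\eps s}.
\]
By (d), $|\phi-\varphi_h*\phi|(x)\le Ch^\alpha(1+|x|)^{-d-\alpha}$. Averaging over $x\in Q$, we bound the contribution of the second term by
\[
Ch^\alpha\sum_{i\in\mathbb Z^d}(1+|i|)^{-d-\alpha}\,\E\Big[|M_s|(Q+i)\int_Q|A_s|\Big]\le Ch^\alpha s^2 .
\]
The choice $h=(\eps/s)^{1/(2d+2\alpha)}$ gives \eqref{AM}.

\end{document}
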